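\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{lemma}{Lemma}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\HH{\mathcal{H}}
\def\FF{\mathcal{F}}
\def\AAA{\mathcal{A}}
\def\ZZ{\mathcal{Z}}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\salt}{salt}
\DeclareMathOperator{\tr}{tr}

\title{Chromatic Number of Random Kneser Hypergraphs\\ by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alishahi and Hajiabolhassan used the $\Z_p$-Tucker lemma to bound from below the chromatic number of a random general Kneser hypergraph. We give a short proof of their theorem, for every uniformity and under the same hypotheses, which quotes no theorem of Borsuk--Ulam or Tucker type and no earlier coloring bound. Its core is one fact of linear algebra: if the identity map of a vector space over $\F_p$ is a sum of $p$ conjugate maps, then $p$ divides the dimension. For graphs, we show that a parity count can replace even this.
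\end{abstract}

\maketitle

\section{Introduction and Main Results}

We write $[n]=\{1,\ldots,n\}$. A hypergraph $\HH$ consists of a finite set $V(\HH)$ of vertices and a set $E(\HH)$ of nonempty subsets of $V(\HH)$, its edges. Its chromatic number $\chi(\HH)$ is the least number of colors in a vertex coloring with no monochromatic edge. For $r\geq 2$, the vertices of the {\it general Kneser hypergraph} $\KG^r(\HH)$ are the edges of $\HH$, and $r$ of them form an edge when they are pairwise disjoint. Taking for $E(\HH)$ all $k$-subsets of $[n]$ gives the Kneser hypergraph $\KG^r_{n,k}$. Its chromatic number was found by Lov\'asz~\cite{Lo} for $r=2$ and by Alon, Frankl and Lov\'asz~\cite{AFL} for all $r$. Dol'nikov~\cite{Dol} and K\v{r}\'{\i}\v{z}~\cite{Kr} extended the lower bounds to arbitrary $\HH$.

Let $\omega$ generate a multiplicative cyclic group $\Z_r$ of order $r$. A {\it signed vector} is an element $X=(x_1,\ldots,x_n)$ of $(\Z_r\cup\{0\})^n$. Its {\it parts} are the sets $X^j=\{i: x_i=\omega^j\}$, with $j$ taken modulo $r$, and its {\it size} is the number of its nonzero coordinates. We write $Y\subseteq X$ if $Y^j\subseteq X^j$ for all $j$. Let $\alt(X)$ be the greatest length of a subsequence of nonzero coordinates in which neighboring terms differ. In other words, $\alt(X)$ counts the runs of equal symbols once the zeros are erased.

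Call a subset of $V(\HH)$ {\it rich} if it contains at least $q$ edges of $\HH$. Identify $V(\HH)$ with $[n]$, and take the largest $\alt(X)$ over the signed vectors with no rich part. The minimum of this number over all identifications is denoted by $\alt_r(\HH,q)$. Alishahi and Hajiabolhassan~\cite{AH15} strengthened the Dol'nikov--K\v{r}\'{\i}\v{z} bound to
\begin{equation}\label{eq:det}
\chi(\KG^r(\HH))\geq \frac{n-\alt_r(\HH,1)}{r-1}.
\end{equation}

\subsection{\bf Random Kneser Hypergraphs.}
For $0<\rho\leq 1$, let $\KG^r(\HH)(\rho)$ be obtained from $\KG^r(\HH)$ by keeping each edge independently with probability $\rho$. Kupavskii~\cite{Ku16} began the study of its chromatic number with Kneser and Schrijver graphs, and sharper estimates for $\KG^r_{n,k}(\rho)$ were later obtained in~\cite{Ku18,KK}. For arbitrary $\HH$, the main theorem of~\cite{AH} reads as follows.

\begin{alphtheorem}[{\cite[Theorem 1]{AH}}]\label{thm:A}
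Let $\HH_1,\HH_2,\ldots$ be distinct hypergraphs and put $n=|V(\HH_m)|$. Let the positive integers $r\geq 2$, $d$, $q$, $t$ and the number $\rho\in(0,1]$ depend on $n$, with $(d-1)(t-1)<q\leq (d-1)t$. If
$$n\ln(r+1)+rt(1+\ln(d-1))-\rho t^r\longrightarrow-\infty,$$
then, with probability tending to $1$,
$$\chi(\KG^r(\HH_m)(\rho))\geq\min\left\{\frac{n-\alt_r(\HH_m,q)}{r-1},\,d\right\}.$$
\end{alphtheorem}

We prove it in the following finite form, from which Theorem~\ref{thm:A} is immediate.

\begin{theorem}\label{thm:main}
Let $\HH$ have $n$ vertices, let $\rho\in(0,1]$, and let $r\geq 2$, $d$, $q$, $t$ be positive integers with $(d-1)(t-1)<q\leq (d-1)t$. Then
$$\chi(\KG^r(\HH)(\rho))\geq\min\left\{\frac{n-\alt_r(\HH,q)}{r-1},\,d\right\}$$
with probability at least $1-\varepsilon$, where $\varepsilon=\exp\bigl(n\ln(r+1)+rt(1+\ln(d-1))-\rho t^r\bigr)$.
\end{theorem}

\subsection{\bf Relation to Earlier Proofs.}
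The proof in~\cite{AH} applies the $\Z_p$-Tucker lemma of Ziegler~\cite{Zi} and Meunier~\cite{Me11} to a labeling built from a total order on sets and from majority colors. Two further lemmas then handle composite $r$. The shortest route we can assemble from the literature is to apply~\eqref{eq:det} to the hypergraph of rich sets and then use the blow-up argument in~\cite[Section 3.1]{Ku18}, credited there to Alon. This leaves all the difficulty in~\eqref{eq:det}, whose proof again rests on the $\Z_p$-Tucker lemma.

Ziegler proves that lemma by composing four equivariant chain maps, two of them barycentric subdivisions, and computing a Lefschetz number in two ways, after Dold~\cite{Do}. Other treatments of such lemmas use minimal resolutions~\cite{HSSZ} or discrete Morse theory~\cite{Pr}. Other proofs of the bound of K\v{r}\'{\i}\v{z} use a different topological theorem, such as consensus division~\cite{Ha}.

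Our contribution is a direct proof of~\eqref{eq:det}, in the form of Lemma~\ref{lem:split}. It needs no subdivision, target complex, chain homotopy or trace formula. We cut a cycle of signed vectors into $p$ pieces and observe that the boundary of each piece is lower, in a suitable sense, than the cycle. A short induction and a single trace finish the argument. The proof is self-contained, and it is shorter than the part of the original proof that comes after the $\Z_p$-Tucker lemma.

Several ingredients are borrowed. The heights and signs below adapt the labelings of~\cite{Ma,Zi,AH15,Me14}. Taking the boundary of a piece of a symmetric cycle goes back at least to Yang~\cite{Ya}. A trace modulo $p$ is also the source of Dold's contradiction, and writing the identity as a sum of conjugates is Higman's criterion for projectivity~\cite{Hi}. The reduction to primes follows~\cite{AFL,Kr}, and the union bound is that of~\cite{Ku16,AH}.

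\medskip
\noindent{\bf Plan.} Section~\ref{sec:tools} contains two lemmas, and Section~\ref{sec:proofs} derives Theorem~\ref{thm:main} from them. Section~\ref{sec:graphs}, which is not needed for Theorem~\ref{thm:main}, treats graphs by counting alone.

\section{Tools}\label{sec:tools}

\subsection{\bf Cycles of Signed Vectors}
Let $p$ be a prime. Let $W_m$ be the vector space over $\F_p$ with one basis element $[X]$ for each $X\in(\Z_p\cup\{0\})^n$ of size $m$, so that $W_{-1}=0$. Define a linear map $\partial:W_m\to W_{m-1}$ by
$$\partial[X]=\sum_{k=1}^m(-1)^{k-1}[X_k],$$
where $X_k$ is $X$ with its $k$th nonzero coordinate replaced by $0$. The terms of $\partial\partial[X]$ cancel in pairs, so $\partial\partial=0$. The linear map $\omega:[X]\mapsto[\omega X]$ commutes with $\partial$. Let $Z_m$ be the kernel of $\partial$ in $W_m$, and call its elements {\it cycles}. The following standard fact describes the homology of a join of $n$ finite sets.

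\begin{lemma}\label{lem:exact}
We have $Z_m=\partial W_{m+1}$ for $0\leq m<n$, and $p$ does not divide $\dim Z_n$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $n>m$ at once. If $y$ is a combination of signed vectors of length $n-1$, let $(x,y)$ be the result of prefixing the symbol $x$ to each of them. Then
$$\partial(0,y)=(0,\partial y),\qquad \partial(x,y)=(0,y)-(x,\partial y)\quad(x\in\Z_p).$$
Write $z\in Z_m$ as $(0,y_0)+\sum_{x\in\Z_p}(x,y_x)$. For $x\in\Z_p$, the terms of $\partial z$ starting with $x$ show that $\partial y_x=0$. Hence $y_x=\partial b_x$ for some $b_x$, by induction (if $m=0$, then $y_x=0$ and we take $b_x=0$). The cycle $z+\partial\sum_x(x,b_x)$ has the form $(0,y)$ with $\partial y=0$, so it equals $\partial(\omega,y)$. Thus $z\in\partial W_{m+1}$.

It follows that $\dim Z_m+\dim Z_{m-1}=\dim W_m=\binom nm p^m$ for $1\leq m\leq n$. Since $\dim Z_0=1$, we get $\dim Z_n\equiv(-1)^n\pmod p$.
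\end{proof}

\subsection{\bf The Splitting Lemma}
Subsets $A_1,\ldots,A_r$ of a linearly ordered set {\it alternate} if they are pairwise disjoint and no two consecutive elements of their union lie in the same $A_j$. Some of the sets may be empty.

\begin{lemma}\label{lem:split}
Let $r\geq 2$ and $C\geq 0$. Let $\FF_1,\ldots,\FF_C$ be families of nonempty subsets of a finite linearly ordered set $N$, none of which has $r$ pairwise disjoint members. Then there are alternating sets $A_1,\ldots,A_r\subseteq N$ that cover all but at most $(r-1)C$ elements of $N$, such that no $A_j$ contains a member of any $\FF_i$.
\end{lemma}

\begin{proof}
First let $r=p$ be prime and $N=[n]$. For a signed vector $X$, put
$$S(X)=\{(i,j)\in[C]\times\F_p:\ X^j\text{ contains a member of }\FF_i\}.$$
By hypothesis, each $i$ occurs in at most $p-1$ of these pairs. Let $\alpha$ be the largest $\alt(X)$ with $S(X)=\varnothing$. It suffices to show that $\alpha\geq n-(p-1)C$, since we can then keep a longest alternating subsequence of such an $X$ and take its parts. Suppose instead that $\alpha+(p-1)C<n$.

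\medskip
\noindent{\bf Step 1: heights and signs.}
Give each nonzero signed vector $X$ a {\it height} $h(X)$ and a {\it sign} $s(X)\in\F_p$ as follows.
\begin{itemize}
\item If $S(X)=\varnothing$, then $h(X)=\alt(X)$, and $\omega^{s(X)}$ is the first nonzero coordinate of $X$.
\item Otherwise $h(X)=\alpha+|S(X)|$, and $s(X)$ is the average in $\F_p$ of the $j$ with $(i,j)\in S(X)$, where $i$ is the least index that occurs. There are between $1$ and $p-1$ such $j$, so the average exists.
\end{itemize}
Then $1\leq h(X)<n$, $h(\omega X)=h(X)$ and $s(\omega X)=s(X)+1$. Moreover, for nonzero $X$ and $Y$,
\begin{equation}\label{eq:drop}
Y\subseteq X\ \text{ and }\ s(Y)\neq s(X)\quad\Longrightarrow\quad h(Y)<h(X).
\end{equation}
Indeed, $S(Y)\subseteq S(X)$. If the inclusion is strict, then $h(Y)\leq\alpha+|S(Y)|<h(X)$. If the two sets are equal, they must be empty, because the signs differ. Then $X$ and $Y$ start with different nonzero symbols, so $X$ has more runs than $Y$.

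\medskip
\noindent{\bf Step 2: cutting a cycle.}
For $1\leq m\leq n$, let $L_m\subseteq Z_m$ be the space of cycles that involve only vectors of height less than $m$. It is invariant under $\omega$, and Step~1 gives $L_1=0$ and $L_n=Z_n$. For $m\geq2$ and $z\in L_m$, write $z=\sum_{j\in\F_p}z_j$, where $z_j$ collects the terms of sign $j$. We claim that
$$\partial z_j\in L_{m-1}.$$
Certainly $\partial z_j$ is a cycle. If $Y$ occurs in $\partial z_j=-\sum_{k\neq j}\partial z_k$, then $Y$ is contained in two vectors of different signs that occur in $z$. One of these, say $X$, has $s(X)\neq s(Y)$. By~\eqref{eq:drop}, $h(Y)<h(X)\leq m-1$.

\medskip
\noindent{\bf Step 3: a sum of conjugates.}
We show by induction on $m\leq n$ that there is a linear map $P_m:L_m\to Z_m$ with
\begin{equation}\label{eq:conj}
\sum_{j\in\F_p}\omega^jP_m\,\omega^{-j}z=z\qquad\text{for all }z\in L_m.
\end{equation}
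For $m=1$ take $P_1=0$. Given $P_{m-1}$, Lemma~\ref{lem:exact} lets us choose, on a basis, a linear map $Q:L_{m-1}\to W_m$ with $\partial Q=P_{m-1}$. The map $R=\sum_j\omega^jQ\omega^{-j}$ commutes with $\omega$, and $\partial Ry=y$ for all $y\in L_{m-1}$ by the induction hypothesis. Using Step~2, define
$$P_mz=z_0-R\,\partial z_0.$$
This is a cycle, because $\partial R\,\partial z_0=\partial z_0$. The terms of sign $0$ in $\omega^{-j}z$ make up $\omega^{-j}z_j$, so
$$\sum_j\omega^jP_m\,\omega^{-j}z=\sum_j(z_j-R\,\partial z_j)=z-R\,\partial z=z.$$
This proves~\eqref{eq:conj}. For $m=n$, it says that the identity map of $Z_n$ is a sum of $p$ conjugates of $P_n:Z_n\to Z_n$. Taking traces in $\F_p$ gives $\dim Z_n=p\tr P_n=0$, contrary to Lemma~\ref{lem:exact}. This settles the prime case.

\medskip
\noindent{\bf Step 4: composite $r$.}
Let $r=ab$ with $a,b\geq2$, and assume the lemma for $a$ and for $b$. The unions of $b$ pairwise disjoint members of $\FF_i$ form a family without $a$ pairwise disjoint members. The lemma for $a$, applied to these $C$ families, gives disjoint sets $B_1,\ldots,B_a$, none of which contains $b$ pairwise disjoint members of a single $\FF_i$. Now apply the lemma for $b$ inside each $B_k$, with the induced order. We obtain $ab$ disjoint sets that contain no member of any $\FF_i$ and miss at most
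$$(a-1)C+a(b-1)C=(r-1)C$$
elements. They alternate: if two consecutive elements of their union lie in the same $B_k$, then they are also consecutive in the union of the $b$ sets chosen in $B_k$, and so lie in different sets.
\end{proof}

\section{Proof of the Main Result}\label{sec:proofs}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Identify $V(\HH)$ with $[n]$ so as to attain $\alt_r(\HH,q)$. For each rich set $A$, fix a set $U(A)$ of $q$ edges of $\HH$ contained in $A$.

Consider pairwise disjoint rich sets $A_1,\ldots,A_r$ and $t$-element subsets $T_j\subseteq U(A_j)$. Choosing one member of each $T_j$ gives $t^r$ distinct edges of $\KG^r(\HH)$. We call this configuration a {\it hole} if none of these edges is kept in $\KG^r(\HH)(\rho)$. Since $\binom qt\leq(eq/t)^t\leq(e(d-1))^t$, a hole exists with probability at most
$$(r+1)^n\binom qt^r(1-\rho)^{t^r}\leq\varepsilon.$$

Suppose that there is no hole, and take a proper coloring of $\KG^r(\HH)(\rho)$ with $C\leq d-1$ colors. Let $\FF_i$ consist of the rich sets $A$ for which at least $t$ members of $U(A)$ have color $i$. No $\FF_i$ has $r$ pairwise disjoint members, since these would give a hole. Every rich set belongs to some $\FF_i$, since $q>C(t-1)$. Lemma~\ref{lem:split} therefore gives $r$ alternating sets, none of them rich, of total size at least $n-(r-1)C$. They are the parts of a signed vector whose alternation equals its size. Hence $\alt_r(\HH,q)\geq n-(r-1)C$, that is,
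$$C\geq\frac{n-\alt_r(\HH,q)}{r-1}.\eqno\square$$

\medskip
\noindent{\bf Remark.} The proof works equally well with only the minimal rich sets. So $(r+1)^n$ may be replaced by the number of $r$-tuples of pairwise disjoint minimal rich sets. For $\KG^r_{n,k}$ and $q=\binom{k+l}{k}$, this number is at most $n^{r(k+l)}$, and $\alt_r(\HH,q)\leq r(k+l-1)$. This recovers~\cite[Theorem 2]{AH} under either of its two conditions.

\section{The Case of Graphs}\label{sec:graphs}

For $r=2$, linear algebra can be replaced by a parity count that removes one color at a time. The count of alternating vectors is the one behind Ky Fan's lemma~\cite{Fa}, and the halving is as in~\cite{Ya}. Here they are applied to the signed vectors themselves, so no labeling is needed.

\medskip
\noindent{\bf Second proof of Lemma~\ref{lem:split} for $r=2$.}
Write $\Z_2=\{+,-\}$ and $N=[n]$. We may assume $C<n$. Call a nonzero vector {\it positive} if its nonzero coordinates read $+,-,+,\ldots$. For a family $\AAA$ of vectors of size $m$, let $\partial\AAA$ consist of the vectors of size $m-1$ contained in an odd number of members of $\AAA$. Then $\partial\partial\AAA=\varnothing$. For $0\leq i\leq C$ we construct a family $\ZZ_i$ of vectors of size $n-i$ such that
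\begin{itemize}
\item $\ZZ_i=-\ZZ_i$ and $\partial\ZZ_i=\varnothing$;
\item no part of a member of $\ZZ_i$ contains a set from $\FF_1\cup\cdots\cup\FF_i$;
\item $\ZZ_i$ has an odd number of positive members.
\end{itemize}
The parts of a positive member of $\ZZ_C$ are then the required sets.

Start with $\ZZ_0=\{+,-\}^n$. Since $\FF_i$ has no two disjoint members, we can choose from each pair $\{X,-X\}\subseteq\ZZ_{i-1}$ one vector whose $+$ part contains no member of $\FF_i$. Let $\AAA$ be the family of chosen vectors, and put $\ZZ_i=\partial\AAA$. From $\partial\ZZ_{i-1}=\varnothing$ we get $\ZZ_i=\partial(-\AAA)$ as well. This gives the first property. It also gives the second, because each member of $\ZZ_i$ is contained both in a member of $\AAA$ and in a member of $-\AAA$.

For the third, count the ways to turn $X\in\AAA$ into a positive vector by erasing one nonzero coordinate. If $X$ or $-X$ is positive, there is exactly one. Otherwise $X$ has two equal consecutive nonzero coordinates. One of them must be erased, and both choices leave the same sequence of signs, so there are zero or two ways. Hence the number of positive members of $\ZZ_i$ has the parity of the number of $X\in\AAA$ with $X$ or $-X$ positive. The latter is the number of positive members of $\ZZ_{i-1}$.\hfill$\square$

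\medskip
The refinement for graphs in~\cite[Section 4]{AH} also follows. Define $\salt(\HH,q)$ like $\alt_2(\HH,q)$, but allow one of the two parts to be rich.

\begin{theorem}
Under the hypotheses of Theorem~\ref{thm:main} with $r=2$ and $E(\HH)\neq\varnothing$, with probability at least $1-\varepsilon$ we have
$$\chi(\KG^2(\HH)(\rho))\geq\min\{n-\salt(\HH,q)+1,\,d\}.$$
\end{theorem}

\begin{proof}
Order the vertices so as to attain $\salt(\HH,q)$ and argue as in Section~\ref{sec:proofs}, but apply Lemma~\ref{lem:split} to $\FF_1,\ldots,\FF_{C-1}$ only. We get two alternating sets of total size at least $n-C+1$. If both were rich, they would be disjoint members of $\FF_C$, which is impossible. Hence $\salt(\HH,q)\geq n-C+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH15} M.~Alishahi and H.~Hajiabolhassan, On the chromatic number of general Kneser hypergraphs, {\it J. Combin. Theory Ser. B} 115 (2015), 186--209.

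\bibitem{AH} M.~Alishahi and H.~Hajiabolhassan, Chromatic number of random Kneser hypergraphs, arXiv:1607.07432 (2016).

\bibitem{AFL} N.~Alon, P.~Frankl and L.~Lov\'asz, The chromatic number of Kneser hypergraphs, {\it Trans. Amer. Math. Soc.} 298 (1986), 359--370.

\bibitem{Do} A.~Dold, Simple proofs of some Borsuk--Ulam results, {\it Contemp. Math.} 19 (1983), 65--69.

\bibitem{Dol} V.~L.~Dol'nikov, A combinatorial inequality, {\it Sibirsk. Mat. Zh.} 29 (1988), 53--58.

\bibitem{Fa} K.~Fan, A generalization of Tucker's combinatorial lemma with topological applications, {\it Ann. of Math.} 56 (1952), 431--437.

\bibitem{HSSZ} B.~Hanke, R.~Sanyal, C.~Schultz and G.~M.~Ziegler, Combinatorial Stokes formulas via minimal resolutions, {\it J. Combin. Theory Ser. A} 116 (2009), 404--420.

\bibitem{Ha} I.~Haviv, The chromatic number of Kneser hypergraphs via consensus division, arXiv:2311.09016 (2023).

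\bibitem{Hi} D.~G.~Higman, Modules with a group of operators, {\it Duke Math. J.} 21 (1954), 369--376.

\bibitem{KK} S.~Kiselev and A.~Kupavskii, Sharp bounds for the chromatic number of random Kneser graphs, arXiv:1810.01161 (2018).

\bibitem{Kr} I.~K\v{r}\'{\i}\v{z}, Equivariant cohomology and lower bounds for chromatic numbers, {\it Trans. Amer. Math. Soc.} 333 (1992), 567--577; correction, 352 (2000), 1951--1952.

\bibitem{Ku16} A.~Kupavskii, On random subgraphs of Kneser and Schrijver graphs, {\it J. Combin. Theory Ser. A} 141 (2016), 8--15.

\bibitem{Ku18} A.~Kupavskii, Random Kneser graphs and hypergraphs, arXiv:1612.03868 (2016).

\bibitem{Lo} L.~Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, {\it J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Ma} J.~Matou\v{s}ek, A combinatorial proof of Kneser's conjecture, {\it Combinatorica} 24 (2004), 163--170.

\bibitem{Me11} F.~Meunier, The chromatic number of almost stable Kneser hypergraphs, {\it J. Combin. Theory Ser. A} 118 (2011), 1820--1828.

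\bibitem{Me14} F.~Meunier, Colorful hypergraphs in Kneser hypergraphs, arXiv:1306.1112 (2013).

\bibitem{Pr} P.~C.~Pramanik, A combinatorial Dold theorem with a combinatorial proof, arXiv:2612.13068 (2026).

\bibitem{Ya} C.-T.~Yang, On theorems of Borsuk--Ulam, Kakutani--Yamabe--Yujob\^o and Dyson, I, {\it Ann. of Math.} 60 (1954), 262--282.

\bibitem{Zi} G.~M.~Ziegler, Generalized Kneser coloring theorems with combinatorial proofs, {\it Invent. Math.} 147 (2002), 671--691.

\end{thebibliography}

\end{document}
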